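\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathrm{Gen}}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Chi}{Chi}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\KK{\mathbb K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{Directed graphs that support hypercyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the directed graphs with finite outdegrees whose backward shift is hypercyclic for some choice of weights on the vertices, which answers a question of Baranov, Lishanskii and Papathanasiou. We also solve the corresponding problem for weights on the edges, and we show that, for real scalars, a hypercyclic shift on a graph need not be weakly mixing.
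\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shifts in linear dynamics}
Baranov, Lishanskii and Papathanasiou remark that the presence of cycles in a graph seems to make it ``more difficult (but not impossible) to have a hypercyclic weighted shift'', \cite{BLP}. In the classical theory the index set creates no such difficulty. Both $\NN$ and $\ZZ$ carry many hypercyclic shifts, and the task, accomplished by Salas \cite{Sal}, is to recognize them from their weights.

Much the same holds for directed trees. Shifts on trees were introduced by Jab{\l}o\'nski, Jung and Stochel \cite{JJS}, and their dynamics was first investigated by Mart\'inez-Avenda\~no \cite{Mar}. Grosse-Erdmann and Papathanasiou \cite{GP}, \cite{GP2} determined the hypercyclic, the mixing and the chaotic ones. They also proved that a directed tree carries a hypercyclic backward shift exactly when it has no leaves, and that it then carries a mixing one \cite[Theorem 6.1]{GP}.

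\subsection{From trees to graphs}
Once a vertex may have several parents, the coordinates of an orbit can no longer be prescribed independently of one another. Work in this setting has concentrated on particular graphs. Lattices of finite width were treated in \cite{BLP}, along with some weights on $\NN\times\NN$. Further dynamical properties on these lattices were studied by Chen, Wang and Zhou \cite{CWZ} and by Chen, Dong and Zhou \cite{CDZ}. Very recently, Wang and Li \cite{WL} characterized hypercyclicity on $\NN\times\NN$ for arbitrary weights. On trees and on these lattices, hypercyclicity is equivalent to weak mixing. Graphs with cycles, but with at most one parent per vertex, appear in the work of Cobollo, Ernst, Menet and Peris \cite{CEMP} on Lipschitz-free operators.

\subsection{The existence problem}
For a general graph it is not even clear whether any weight works. The introduction of \cite{BLP} poses the problem of describing the directed graphs for which there is a weight $\mu$ on the vertex set $V$ such that the backward shift is hypercyclic on $\ell^p(V,\mu)$. There, scalars are complex and each vertex has finitely many children. Two obstructions are noted: a vertex without children, and two vertices that have one and the same vertex as their only child.

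The purpose of this paper is to answer that question. Theorem \ref{t-main} gives a necessary and sufficient condition that involves only the numbers of walks in the graph. It is an uncertainty principle: a sequence that is dominated by the Green function, both at time $0$ and after many forward shifts, has to be locally small at both times. In particular, the answer does not depend on $p$.

For graded graphs, which include the lattices, the condition reduces to an exponential lower bound for some explicit finite matrices (Theorem \ref{t-graded}). For graded graphs of bounded width it becomes a rank condition. General graphs are much more complicated: every hypercyclic operator on a real Banach space can be built into a graph that supports a hypercyclic shift, in a way that no change of weights can undo (Theorem \ref{t-model}). As a consequence, the answer does depend on the scalar field, and a hypercyclic shift on a real space need not be weakly mixing.

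On a tree it makes no difference whether the weights sit on the vertices or on the edges. On a graph the second choice leaves much more freedom. We solve the existence problem in that form too, and there the answer is purely combinatorial (Theorem \ref{t-edge}).

\subsection{Linear dynamics}
Our references for the following facts are \cite{BM09} and \cite{GrPe}. An operator $T$ on a separable Banach space $X$ is \textit{hypercyclic} if it has a dense orbit. Equivalently, for all non-empty open sets $U,U'\subset X$ the set $\{n\geq1 : T^n(U)\cap U'\neq\varnothing\}$ is non-empty, and it is then infinite. If these sets are cofinite, $T$ is \textit{mixing}. If $T\oplus T$ is hypercyclic, $T$ is \textit{weakly mixing}; by a theorem of Furstenberg, every finite direct sum $T\oplus\cdots\oplus T$ is then hypercyclic. A hypercyclic operator with a dense set of periodic points is \textit{chaotic}.

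An operator $T'$ on $Y$ is a \textit{quasi-factor} of $T$ if $\pi T=T'\pi$ for a bounded operator $\pi:X\to Y$ with dense range. All four properties pass to quasi-factors. We will use the Hypercyclicity Criterion in the following form.

\begin{proposition}[{\cite[Proposition 5.1]{GP}}]\label{p-crit}
Let $T$ be an operator on a separable Banach space $X$, let $X_0\subset X$ be dense, and let $(n_j)_j$ be an increasing sequence of positive integers. Suppose that there are maps $I_j,R_j:X_0\to X$ such that, for all $x\in X_0$,
\[
I_jx\to x,\quad T^{n_j}I_jx\to0,\quad R_jx\to0,\quad T^{n_j}R_jx\to x.
\]
Then $T$ is weakly mixing. If $n_j=j$ for all $j$, then $T$ is mixing.
\end{proposition}

\section{Shifts on graphs}

\subsection{Directed graphs}
A \textit{graph} $G=(V,E)$ consists of a countably infinite set $V$ and a set $E\subset V\times V$ of edges. We write $v\to u$ if $(v,u)\in E$; then $u$ is a \textit{child} of $v$ and $v$ is a \textit{parent} of $u$. The set of children of $v$ is $\Chi(v)$, and $\Chi(F)=\bigcup_{v\in F}\Chi(v)$.

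\textit{As in \cite{BLP}, we assume throughout that every vertex has finitely many children.} We allow loops and infinite indegrees, and we do not require connectedness. The letter $F$ always denotes a non-empty finite subset of $V$.

A \textit{walk} of length $n\geq0$ is a sequence $v_0\to\cdots\to v_n$, and a \textit{ray} is an infinite sequence $v_0\to v_1\to\cdots$ of distinct vertices. The number of walks of length $n$ from $v$ to $u$ is denoted by $a_n(v,u)$. We call $u$ a \textit{descendant} of $v$ if $a_n(v,u)>0$ for some $n\geq0$.

\subsection{Sequence spaces and shifts}\label{ss-spaces}
Let $\KK=\RR$ or $\CC$. A \textit{weight} is a family $\mu=(\mu_v)_{v\in V}$ of positive numbers. The \textit{weighted spaces} over $G$ are
\[
\ell^p(V,\mu)=\{f\in\KK^V: f\mu\in\ell^p(V)\},\ 1\leq p<\infty,\qquad c_0(V,\mu)=\{f\in\KK^V: f\mu\in c_0(V)\},
\]
with norms $\|f\mu\|_p$ and $\|f\mu\|_\infty$. We refer to $\ell^p$ or $c_0$ as the \textit{type} of the space. We write $e_v=\chi_{\{v\}}$ and $\langle f,g\rangle=\sum_vf(v)g(v)$, and we let $c_{00}$ be the space of real sequences of finite support.

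The \textit{backward shift} $B$ and its transpose, the \textit{forward shift} $S$, are given by
\[
(Bf)(v)=\sum_{u:\,v\to u}f(u),\qquad (Sg)(u)=\sum_{v:\,v\to u}g(v).
\]
Thus $(B^nf)(v)=\sum_ua_n(v,u)f(u)$ and $(S^ng)(u)=\sum_va_n(v,u)g(v)$. The first sum is finite; the second will only be used when it has non-negative terms or converges absolutely. Whenever we attribute a dynamical property to $B$ on a weighted space, it is understood that $B$ is bounded there.

Separating real and imaginary parts identifies $B$ on a complex weighted space with $B\oplus B$ on the real one. By Furstenberg's theorem, hypercyclicity on the complex space, weak mixing on the complex space and weak mixing on the real space are therefore equivalent. The mixing property does not depend on the field either. In the proofs of Sections \ref{s-general}--\ref{s-model} all sequences will be real.

\subsection{The Green function}
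For $r>0$, the \textit{Green function} of $F$ is
\[
\Gamma_{r,F}(u)=\sum_{n\geq0}r^n(S^n\chi_F)(u)=\sum_{v\in F}\sum_{n\geq0}r^na_n(v,u),\quad u\in V.
\]
We call $r$ \textit{admissible} if $\Gamma_{r,F}(u)<\infty$ for all $F$ and $u$. Put
\[
\|f\|_{r,F}=\langle|f|,\Gamma_{r,F}\rangle=\sum_{v\in F}\sum_{n\geq0}r^n(B^n|f|)(v)\in[0,\infty].
\]
Directly from the definitions,
\begin{equation}\label{eq-super}
S\Gamma_{r,F}\leq r^{-1}\Gamma_{r,F}\quad\text{and}\quad\|Bf\|_{r,F}\leq r^{-1}\|f\|_{r,F}.
\end{equation}
If $B$ is bounded on a weighted space $X$ with weight $\mu$, and if $r\|B\|<1$, then
\begin{equation}\label{eq-dom}
\|f\|_{r,F}\leq\frac{\|f\|}{1-r\|B\|}\sum_{v\in F}\frac1{\mu_v},\quad f\in X,
\end{equation}
because $(B^n|f|)(v)\leq\|B\|^n\|f\|/\mu_v$. In particular, such an $r$ is admissible.

\section{Existence of hypercyclic shifts - the general case}\label{s-general}

Let $r$ be admissible. The sequences that are dominated by the Green function at the times $0$ and $n$ form the set
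\[
\UU_n(r,F)=\{g\in\RR^V : |g|\leq\Gamma_{r,F}\text{ and }|S^ng|\leq\Gamma_{r,F}\};
\]
by \eqref{eq-super}, the first inequality ensures that $S^ng$ is defined. We measure their size on $F$ by
\[
\delta_n(r,F)=\sup_{g\in\UU_n(r,F)}\ \max_{v\in F}\ \max\big(|g(v)|,|(S^ng)(v)|\big).
\]

We need two lemmas. The first computes the cost of passing from one sequence to another in $n$ steps. For a fixed weight, such costs were found on trees by the reverse H\"older inequality \cite[Lemma 4.2]{GP}, and on $\NN\times\NN$ by finite-dimensional separation \cite[Lemma 3.2]{WL}. Here the Green function takes the place of the weight.

\begin{lemma}\label{l-dual}
Let $r$ be admissible, $n\geq1$ and $x,y\in c_{00}$. Then, for every $F$,
\[
\inf_{z\in c_{00}}\big(\|z-x\|_{r,F}+\|B^nz-y\|_{r,F}\big)=\sup_{g\in\UU_n(r,F)}|\langle y,g\rangle-\langle x,S^ng\rangle|.
\]
\end{lemma}

\begin{proof}
Let $Z=\{f:\|f\|_{r,F}<\infty\}$, and endow $Z\times Z$ with the sum of the two seminorms. The left-hand side is the distance from $(x,y)$ to the subspace $M=\{(z,B^nz):z\in c_{00}\}$, which lies in $Z\times Z$ by \eqref{eq-super}. The functionals of norm at most $1$ on $Z\times Z$ are given by the pairs $(g',g)$ with $|g'|,|g|\leq\Gamma_{r,F}$. Taking $z=e_u$, we see that such a pair annihilates $M$ if and only if $g'=-S^ng$. The Hahn--Banach theorem gives the claim.
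\end{proof}

In particular, $\delta_n(r,F)$ is the largest of the infima that belong to the pairs $(x,y)=(e_v,0)$ and $(0,e_v)$, $v\in F$.

The second lemma turns estimates for the Green function into a weight of any prescribed type. Its proof combines the iteration method of Rubio de Francia \cite{RdF} with the Schur test.

\begin{lemma}\label{l-weight}
Let $r$ be admissible and let $(F_j)_{j\geq1}$ increase to $V$. Let $f_j\geq0$, $j\geq1$, be sequences such that $\|f_j\|_{r,F}<\infty$ for all $j$ and $F$, and $\|f_j\|_{r,F_j}\leq4^{-j}$ for all large $j$. Then there is, for each type, a weight $\mu$ such that $B$ is bounded on the corresponding weighted space and $\|f_j\mu\|_p\to0$, where $p=\infty$ for the type $c_0$.
\end{lemma}

\begin{proof}
Write $V=\{v_1,v_2,\ldots\}$. By \eqref{eq-super} there are numbers $c_j>0$ and finite sets $W_j$ such that
\[
t_j:=c_je_{v_j}+\chi_{V\setminus W_j}\,B\chi_{F_j}
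\]
satisfies $\|t_j\|_{r,F_j}\leq4^{-j}$; moreover, $\|t_j\|_{r,F}<\infty$ for all $F$. Let
\[
h_0=\sum_{j\geq1}2^j(f_j+t_j),\qquad h=\sum_{n\geq0}r^nB^nh_0.
\]
Every vertex $v$ lies in all but finitely many $F_j$, so that $h(v)=\|h_0\|_{r,\{v\}}<\infty$. We have
\[
h>0,\qquad Bh\leq r^{-1}h,\qquad f_j+t_j\leq2^{-j}h.
\]

For the type $c_0$ take $\mu=1/h$. Then $\|(Bf)\mu\|_\infty\leq r^{-1}\|f\mu\|_\infty$ and $\|f_j\mu\|_\infty\leq2^{-j}$. If $u\in F_j$, then $Be_u\leq t_j\leq2^{-j}h$ outside $W_j$. Hence $Be_u\in c_0(V,\mu)$ for all $u$, and $B$ maps $c_0(V,\mu)$ into itself.

For the type $\ell^p$ let
\[
k=\sum_{j\geq1}\frac{2^{-j}}{h(v_j)}\,\Gamma_{r/2,\{v_j\}}.
\]
Since $\langle h,\Gamma_{r/2,\{v\}}\rangle=\sum_n(r/2)^n(B^nh)(v)\leq2h(v)$, we have $\langle h,k\rangle\leq2$. Thus $0<k<\infty$, and $Sk\leq(2/r)k$ by \eqref{eq-super}. Take $\mu=(hk)^{1/p}/h$. H\"older's inequality gives that
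\[
|Bf|^p\leq(h/r)^{p-1}B(|f|^ph^{1-p}),
\]
and therefore
\[
\|Bf\|^p=\langle|Bf|^ph^{1-p},k\rangle\leq r^{1-p}\langle|f|^ph^{1-p},Sk\rangle\leq2r^{-p}\|f\|^p.
\]
Finally, $\|f_j\|\leq2^{-j}\|h\|\leq2^{1-j}$.
\end{proof}

We are ready for the main result. Its part (a) is the answer to the question in \cite{BLP}.

\begin{theorem}\label{t-main}
Let $G$ be a graph.

{\rm (a)} The following assertions are equivalent:
\begin{enumerate}[\rm (i)]
\item $B$ is hypercyclic on some complex weighted space over $G$;
\item for each type there is a weight such that $B$ is weakly mixing on the corresponding real and complex spaces;
\item there is an admissible $r$ such that, for every $F$,
\[
\liminf_{n\to\infty}\delta_n(r,F)=0.
\]
\end{enumerate}

{\rm (b)} The following assertions are equivalent:
\begin{enumerate}[\rm (i)]
\item $B$ is hypercyclic on some real weighted space over $G$;
\item for each type there is a weight such that $B$ is hypercyclic on the corresponding real space;
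\item there is an admissible $r$ such that, for every $F$ and all $x,y\in c_{00}$ supported in $F$,
\[
\liminf_{n\to\infty}\sup_{g\in\UU_n(r,F)}|\langle y,g\rangle-\langle x,S^ng\rangle|=0.
\]
\end{enumerate}

{\rm (c)} If there is an admissible $r$ such that $4^n\delta_n(r,F)\to0$ for every $F$, then for each type there is a weight such that $B$ is mixing.
\end{theorem}

\begin{proof}
In (a) and (b), the implication (ii) $\Rightarrow$ (i) is trivial.

(a) (i) $\Rightarrow$ (iii). By Subsection \ref{ss-spaces}, $B$ is weakly mixing on a real weighted space $X$. Choose $r>0$ with $r\|B\|<1$, and let $F$ and $\eps>0$ be given. By Furstenberg's theorem there are arbitrarily large $n$ for which all the open sets
\[
\{z\in X:\|z-x\|<\eps,\ \|B^nz-y\|<\eps\},\quad (x,y)\in\{(e_v,0),(0,e_v):v\in F\},
\]
are non-empty. Each of them then meets $c_{00}$. By \eqref{eq-dom} and Lemma \ref{l-dual} we get that $\delta_n(r,F)\leq C\eps$, where $C$ depends neither on $n$ nor on $\eps$.

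(iii) $\Rightarrow$ (ii). Let $(F_j)_j$ increase to $V$, and choose an increasing sequence $(n_j)_j$ with
\begin{equation}\label{eq-small}
2|F_j|\,\delta_{n_j}(r,F_j)<4^{-j}.
\end{equation}
By Lemma \ref{l-dual} there are $I_je_v,R_je_v\in c_{00}$, $v\in F_j$, such that
\[
f_j:=\sum_{v\in F_j}\big(|I_je_v-e_v|+|B^{n_j}I_je_v|+|R_je_v|+|B^{n_j}R_je_v-e_v|\big)
\]
satisfies $\|f_j\|_{r,F_j}\leq4^{-j}$. Put $I_je_v=R_je_v=0$ for $v\notin F_j$, and extend both maps linearly to $c_{00}$. By \eqref{eq-super}, Lemma \ref{l-weight} applies to $(f_j)_j$. For the resulting weight, the hypotheses of Proposition \ref{p-crit} hold with $X_0=c_{00}$. So $B$ is weakly mixing on the real space, and hence on the complex one.

(b) The implication (i) $\Rightarrow$ (iii) follows as in (a), using the single pair $(x,y)$.

For (iii) $\Rightarrow$ (ii), let $(x_j,y_j)_{j\geq1}$ list each pair of rational sequences of finite support infinitely often. Let $(F_j)_j$ increase to $V$, with $x_j$ and $y_j$ supported in $F_j$. Lemma \ref{l-dual} provides $n_j\geq1$ and $z_j\in c_{00}$ such that $f_j:=|z_j-x_j|+|B^{n_j}z_j-y_j|$ satisfies $\|f_j\|_{r,F_j}\leq4^{-j}$. For the weight given by Lemma \ref{l-weight} we have $z_j-x_j\to0$ and $B^{n_j}z_j-y_j\to0$. Hence $B$ is hypercyclic.

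(c) If $(F_j)_j$ increases to $V$ sufficiently slowly, then \eqref{eq-small} holds with $n_j=j$ for all large $j$. We repeat the argument in (a), with $I_j=R_j=0$ and $f_j=0$ for the remaining $j$, and use the last assertion of Proposition \ref{p-crit}.
\end{proof}

We say that $G$ \textit{supports} a hypercyclic (weakly mixing, mixing) shift over $\KK$ if $B$ has this property on some weighted space over $G$ with scalar field $\KK$.

\begin{remark}
Suppose that all outdegrees are at most $\Delta\geq1$. Let $d(u)$ be the length of a shortest walk from $F$ to $u$, with $d(u)=\infty$ if there is none. Every $r<1/\Delta$ is admissible, and
\[
r^{d(u)}\leq\Gamma_{r,F}(u)\leq\frac{|F|}{1-r\Delta}\,(r\Delta)^{d(u)}.
\]
The conditions in the theorem are not affected by a constant factor in the majorant, and they persist when the majorant is decreased. So one may replace $\Gamma_{r,F}$ by $r^{d(\cdot)}$, $0<r<1/\Delta$. The criterion then concerns sequences that decay exponentially at two distant times.
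\end{remark}

The following example shows how the criterion is checked in the presence of cycles. Its conclusion can also be reached by the eigenvector method of Godefroy and Shapiro \cite{GoSh}.

\begin{example}
Let $\Sigma\subset\ZZ^d$ be a finite set with a non-zero element, and consider the graph on $\ZZ^d$ with edges $v\to v+s$, $s\in\Sigma$. On the Laurent series $\widehat g(z)=\sum_ug(u)z^u$, the shift $S$ acts as multiplication by $\varphi(z)=\sum_{s\in\Sigma}z^s$. Choose $M$ so large that $|\varphi|$ takes values below and above $1$ on $\Omega=\{z\in\CC^d:1/M<|z_i|<M,\ 1\leq i\leq d\}$. For small $r$, the series $\sum_u\Gamma_{r,F}(u)|z^u|$ is bounded on $\Omega$ for every $F$.

Let $g_n\in\UU_n(r,F)$, and suppose that $g_n\to g$ and $S^ng_n\to g'$ pointwise along a subsequence. By dominated convergence, $\widehat g=0$ where $|\varphi|>1$, and $\widehat{g'}=0$ where $|\varphi|<1$. The identity theorem gives $g=g'=0$. By compactness it follows that $\delta_n(r,F)\to0$, so that the graph supports a weakly mixing shift.
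\end{example}

\section{Existence of hypercyclic shifts - the graded case}\label{s-graded}

A graph is \textit{graded} if $V$ is the disjoint union of sets $\gen_j$, $j\in\ZZ$, such that $\Chi(v)\subset\gen_{j+1}$ for all $v\in\gen_j$. These \textit{generations} may be empty or infinite. All walks between two given vertices then have the same length, so that every $r>0$ is admissible.

If $F$ is contained in a generation, we define
\[
\omega_n(F)=\min_{g\in\RR^F,\ \|g\|_\infty=1}\ \max_u\ \frac{\big|\sum_{v\in F}g(v)a_n(v,u)\big|}{\sum_{v\in F}a_n(v,u)},
\]
where $u$ runs through the finitely many vertices for which the denominator is positive, and an empty maximum is $0$. This number measures how much cancellation can occur among the walks that start in $F$. It is the least $\omega\geq0$ such that $|S^ng|\leq\omega S^n\chi_F$ for some $g$ supported in $F$ with $\|g\|_\infty=1$. Applying $S$ to this inequality shows that $\omega_{n+1}(F)\leq\omega_n(F)$.

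\begin{theorem}\label{t-graded}
Let $G$ be a graded graph and $\KK=\RR$ or $\CC$. In the infima below, $F$ runs through the non-empty finite sets that are contained in a generation.

{\rm (a)} The following assertions are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ supports a hypercyclic shift;
\item $G$ supports a weakly mixing shift;
\item $\inf_F\limsup_{n\to\infty}\omega_n(F)^{1/n}>0$.
\end{enumerate}

{\rm (b)} $G$ supports a mixing shift if and only if $\inf_F\liminf_{n\to\infty}\omega_n(F)^{1/n}>0$.

In each case the type of the space can be prescribed.
\end{theorem}

\begin{proof}
(a) (i) $\Rightarrow$ (iii). We may assume that $B$ is hypercyclic on a real space $X$ with weight $\mu$. Fix $F$ and put $C=\sum_{v\in F}1/\mu_v$, so that $\langle|f|,\chi_F\rangle\leq C\|f\|$ on $X$. There are infinitely many $n$ for which one can find $z_v\in X$, $v\in F$, with
\begin{equation}\label{eq-zv}
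\|z_v\|<\frac1{2C}\quad\text{and}\quad\|B^nz_v-e_v\|<\frac1{2C}.
\end{equation}
Indeed, let $f$ have a dense orbit. Choose $m_v$ with $\|B^{m_v}f-e_v\|<1/(2C)$, and put $z_v=tB^{m_v}f$ with a small $t>0$. Since $tf$ has a dense orbit, $B^n(tf)$ is as close to $f$ as we wish for infinitely many $n$, which gives \eqref{eq-zv}.

For such an $n$, let $g$ attain the minimum in the definition of $\omega_n(F)$, and let $v\in F$ satisfy $|g(v)|=1$. Then
\[
\tfrac12\leq|\langle B^nz_v,g\rangle|=|\langle z_v,S^ng\rangle|\leq\omega_n(F)\langle B^n|z_v|,\chi_F\rangle\leq\tfrac12\,\omega_n(F)\|B\|^n.
\]
Thus the infimum in (iii) is at least $1/\|B\|$.

(iii) $\Rightarrow$ (ii). Let $\kappa$ be the infimum in (iii) and $r=\kappa/5$. By monotonicity, all the numbers $\omega_n(F)$ are positive. Hence each $S^n$ is injective on the finitely supported sequences of any generation, and every vertex has a child.

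Now let $F$ be an arbitrary non-empty finite set, and let $\gen_a$ and $\gen_b$ be the first and the last generation that it meets. The sets $D_j=\{u\in\gen_j:\Gamma_{r,F}(u)>0\}$ are finite, they are empty for $j<a$, and $H:=D_b\neq\varnothing$. For $m\geq0$, every walk from $F$ to $\gen_{b+m}$ passes through $H$. Therefore
\begin{equation}\label{eq-H}
\Gamma_{r,F}\leq C_1r^mS^m\chi_H\quad\text{on }\gen_{b+m},
\end{equation}
where $C_1=\max_H\Gamma_{r,F}$.

Let $n>b-a$ and $g\in\UU_n(r,F)$. Since $g$ vanishes on the generations before $\gen_a$, the sequence $S^ng$ vanishes on $F$. To estimate $g$ on $F$, fix $j$ with $a\leq j\leq b$, and put
\[
g_j=g\chi_{D_j},\qquad g'=S^{b-j}g_j,\qquad m=n-(b-j).
\]
Then $g'$ is supported in $H$, and $S^mg'$ is the restriction of $S^ng$ to $\gen_{b+m}$. By \eqref{eq-H}, $|S^mg'|\leq C_1r^mS^m\chi_H$, so that
\[
\omega_n(H)\|g'\|_\infty\leq\omega_m(H)\|g'\|_\infty\leq C_1r^m.
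\]
Since $S^{b-j}$ is injective on the finite-dimensional space $\RR^{D_j}$, we obtain that
\begin{equation}\label{eq-deltaomega}
\delta_n(r,F)\leq C_2\,\frac{r^n}{\omega_n(H)},\quad n>b-a,
\end{equation}
with $C_2$ independent of $n$. Hence $\liminf_n\delta_n(r,F)=0$, and Theorem \ref{t-main}(a) applies. The implication (ii) $\Rightarrow$ (i) is trivial.

(b) If $B$ is mixing, then \eqref{eq-zv} can be achieved for all large $n$, which gives the necessity. Conversely, let $\kappa$ be the infimum in (b) and $r=\kappa/5$. Then \eqref{eq-deltaomega} shows that $4^n\delta_n(r,F)\to0$, and Theorem \ref{t-main}(c) applies.
\end{proof}

In a leafless directed tree each vertex has at most one ancestor in $F$, so that $\omega_n(F)=1$. For finite outdegrees we thus recover \cite[Theorem 6.1(a)]{GP}.

We say that a graded graph satisfies the \textit{rank condition} if the sequences $\chi_{\Chi(v)}$, $v\in\gen_j$, are linearly independent for each $j$. This means that $\omega_1(F)>0$ for all $F$, and it excludes both obstructions from \cite{BLP}. For bounded width it is all that is needed, because the numbers $a_n(v,u)$ are integers.

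\begin{corollary}
Let $G$ be a graded graph with $m:=\sup_j|\gen_j|<\infty$. Then $G$ supports a hypercyclic shift if and only if it satisfies the rank condition. In that case it supports a mixing shift.
\end{corollary}

\begin{proof}
The necessity follows from Theorem \ref{t-graded}. Conversely, let $F\subset\gen_j$ and $k=|F|$. By the rank condition, the matrix $(a_n(v,u))_{v\in F,\,u\in\gen_{j+n}}$ has an invertible $k\times k$ submatrix. Its determinant is a non-zero integer and its entries are at most $m^n$. By Cramer's rule,
\[
\|g\|_\infty\leq k!\,m^{n(k-1)}\|S^ng\|_\infty,\quad g\in\RR^F.
\]
Since $S^n\chi_F\leq m^n$, we have $\omega_n(F)\geq m^{-mn}/m!$. Now apply Theorem \ref{t-graded}(b).
\end{proof}

Both assertions fail for unbounded width.

\begin{example}\label{ex-A}
Let $A\subset\NN_0$ be non-empty and $k(n)=|A\cap[0,n)|$. Put
\[
\gen_n=\{(n,i):1\leq i\leq k(n)+2\},\quad n\geq0.
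\]
If $n\notin A$, the only child of $(n,i)$ is $(n+1,i)$. If $n\in A$, its children are all the vertices of $\gen_{n+1}$ other than $(n+1,i)$.

For $n\in A$ and $g$ supported in $\gen_n$ we have
\[
g(n,i)=(Sg)(n+1,k(n)+3)-(Sg)(n+1,i).
\]
Hence $\|g\|_\infty\leq2\|Sg\|_\infty$ on every generation, and the rank condition holds. Counting parents, we find that $k(n)!\leq S^n\chi_{\gen_0}\leq(k(n)+1)!$ on $\gen_n$. Also, $S^n(e_{(0,1)}-e_{(0,2)})=\pm(e_{(n,1)}-e_{(n,2)})$. It follows that
\[
\omega_n(\gen_0)\leq\frac1{k(n)!}\qquad\text{and}\qquad\omega_n(F)\geq\frac{2^{-n}}{(k(n+j)+1)!},\quad F\subset\gen_j.
\]
Note that $(k(n+j)+1)!\leq k(n)!\,(n+j+1)^{j+1}$. So the graph supports a hypercyclic (resp. mixing) shift if and only if
\[
\liminf_{n\to\infty}(k(n)!)^{1/n}<\infty\qquad\Big(\text{resp. }\limsup_{n\to\infty}(k(n)!)^{1/n}<\infty\Big).
\]
For $A=\NN_0$ there is no hypercyclic shift. If $A=\NN_0\cap\bigcup_l[N_l,2N_l)$ with $N_1=2$ and $N_{l+1}=(2N_l)!$, there is a hypercyclic shift but no mixing one. This cannot happen for a tree.
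\end{example}

\section{Hypercyclic shifts that are not weakly mixing}\label{s-model}

For graded graphs, parts (a) and (b) of Theorem \ref{t-main} describe the same class. This is not so in general. The reason is that a graph can encode an arbitrary hypercyclic operator.

\begin{theorem}\label{t-model}
Let $T$ be a hypercyclic operator on a real Banach space $Y\neq\{0\}$. Then there is a connected graph $G$, with all indegrees and outdegrees finite, that has the following properties.

{\rm (a)} Whenever $B$ is bounded on a real weighted space over $G$, the operator $T$ is a quasi-factor of $B$.

{\rm (b)} $G$ supports a hypercyclic shift over $\RR$. If $T$ is weakly mixing, then $G$ supports a weakly mixing shift.
\end{theorem}

\begin{proof}
Fix an integer $m\geq2\|T\|$. Each vertex $v$ will carry a label $\eta_v\in Y$. We start with a ray $s_0\to s_1\to\cdots$, the \textit{spine}, whose labels are $0$, and we enlarge the graph by two operations.

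A \textit{relation} is a non-empty finite set $A$ of vertices with $\sum_{v\in A}\eta_v=0$. To \textit{impose} it means to add a new ray $(A,1)\to(A,2)\to\cdots$ with labels $0$, together with the edges $v\to(A,1)$, $v\in A$.

A \textit{seed} of height $j\geq1$ is a new symbol $\alpha$ with a label of norm at most $2^{-j}$. To \textit{plant} it means to add as vertices all the \textit{words}
\[
i=\alpha t_1\cdots t_l,\qquad l\geq0,\quad t_1,\ldots,t_l\in\{1,\ldots,m\}\cup\{\mathsf a,\mathsf b\}.
\]
Such a word has height $H(i)=j+l$. The labels are defined recursively by
\[
\eta_{it}=\tfrac1mT\eta_i\quad(1\leq t\leq m),\qquad\eta_{i\mathsf a}=\eta_{i\mathsf b}=-\tfrac12\eta_i,
\]
so that $\|\eta_i\|\leq2^{-H(i)}$. For each of these words we add the edges
\[
it\to i\quad(1\leq t\leq m),\qquad s_{\lfloor\sqrt{H(i)}\rfloor}\to i,
\]
and we impose the relation $\{i,i\mathsf a,i\mathsf b\}$.

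To begin with, we impose all the relations $\{s_l\}$ and plant a seed of height $1$ whose label has a dense orbit under $T$. At stage $j=1,2,\ldots$ we will plant finitely many seeds of height $j$ and impose finitely many further relations, all consisting of words of height at least $j$.

However these choices are made, there are finitely many words of each height, and each vertex belongs to finitely many imposed relations. So all outdegrees are finite. Every vertex is a descendant of $s_0$. Moreover, each vertex has finitely many parents, and these are fixed when the vertex is created. Later stages therefore do not change $Bf$ for a finitely supported $f$. The linear map $\pi:c_{00}\to Y$ with $\pi e_v=\eta_v$ satisfies $\pi B=T\pi$, as one checks on each $e_v$.

(a) Let $B$ be bounded on a real space $X$ with weight $\nu$. If $l=\lfloor\sqrt{H(i)}\rfloor$, then there is a walk of length $l+1$ from $s_0$ to $i$, and $\|\eta_i\|\leq2^{-l^2}$. Thus, for $f\in c_{00}$,
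\[
\|\pi f\|\leq\sum_{l\geq1}2^{-l^2}(B^{l+1}|f|)(s_0)\leq\frac{\|f\|}{\nu_{s_0}}\sum_{l\geq1}2^{-l^2}\|B\|^{l+1}.
\]
Hence $\pi$ extends to a bounded operator on $X$ with $\pi B=T\pi$. Its range contains a dense orbit of $T$.

(b) Let $I$ consist of the spine and the words. Put $R=2(m+1)$ and
\[
\mu_v=1\quad(v\in I),\qquad\mu_{(A,n)}=|A|R^{-n}.
\]
From now on, norms of sequences are taken in $\ell^1(V,\mu)$. Then $\|B\|\leq R$. If $f$ is supported in $I$, then so is $Bf$, and $\|Bf\|\leq(m+1)\|f\|$.

At stage $j$ we treat a pair $x,y$ of rational sequences that are finitely supported on the vertices created so far. We will make our choices in such a way that there are $n\geq1$ and $z\in c_{00}$ with
\begin{equation}\label{eq-task}
\|z-x\|\leq2/j\quad\text{and}\quad\|B^nz-y\|\leq1/j.
\end{equation}
Only countably many pairs arise at each stage, so we can arrange that every such pair on the final graph is treated infinitely often. Then \eqref{eq-task} implies that $B$ is hypercyclic.

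Since $T$ is hypercyclic, there are arbitrarily large $n$ for which one can find $\eta_\alpha,\eta_\beta\in Y$ of norm at most $2^{-j}$ with
\begin{equation}\label{eq-T}
T^n(\pi x+\eta_\alpha/j)=\pi y+\eta_\beta/j.
\end{equation}
We take such an $n$, whose size will be specified below, and we plant seeds $\alpha,\beta$ of height $j$ with these labels. For large $n$ the sequence $B^nx$ is supported in $I$. Then
\[
k:=y\chi_I+e_\beta/j-B^n(x+e_\alpha/j)
\]
is rational and finitely supported in $I$, and $\pi k=0$. Also, $\|k\|\leq C(m+1)^n$, where $C$ depends only on $x$, $y$ and $m$.

We claim that stage $j$ can be completed so that $k$ is a finite sum over imposed relations,
\begin{equation}\label{eq-cost}
k=\sum_Ac_A\chi_A,\quad\text{with}\quad\sum_A|c_A|\,|A|\leq8\cdot2^j\|k\|.
\end{equation}
Let us call $\sum_A|c_A|\,|A|$ the cost of such a sum. The relations $\{s_l\}$ remove the part of $k$ on the spine at a cost of at most $\|k\|$. If $f$ is finitely supported on words, then subtracting $\sum_if(i)\chi_{\{i,i\mathsf a,i\mathsf b\}}$ replaces each $e_i$ by $-e_{i\mathsf a}-e_{i\mathsf b}$. This costs $3\|f\|$ and at most doubles the norm. After $j$ such steps, and at a total cost of at most $3\cdot2^j\|k\|$, we are left with a rational sequence $k'$ supported on words of height greater than $j$, where $\pi k'=0$ and $\|k'\|\leq2^j\|k\|$.

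If $k'\neq0$, choose a positive integer $q$ such that $qk'$ has integer entries, and write
\[
qk'=\sum_{t=1}^N\sigma_te_{i_t},\qquad\sigma_t=\pm1,\quad N=q\|k'\|,
\]
where the words $i_t$ may repeat. Plant $2N$ seeds $\gamma_t^\pm$ of height $j$ with labels $\pm\eta_{i_t}$. Impose the relations $\{i_t,\gamma_t^-\}$ and $\{\gamma_t^-,\gamma_t^+\}$, as well as $A_0=\{\gamma_t^{\sigma_t}:1\leq t\leq N\}$, which is a relation because $\pi k'=0$. Then
\[
qk'=\chi_{A_0}+\sum_{t=1}^N\sigma_t\chi_{\{i_t,\gamma_t^-\}}-\sum_{t:\,\sigma_t=1}\chi_{\{\gamma_t^-,\gamma_t^+\}}.
\]
This represents $k'$ at a cost of at most $5N/q=5\|k'\|$, which proves \eqref{eq-cost}.

Now let
\[
w=\sum_Ac_Ae_{(A,n)}+\sum_{A,\,l}y(A,l)\,e_{(A,l+n)}.
\]
Then
\[
B^nw=k+y\chi_{V\setminus I}\quad\text{and}\quad\|w\|\leq8C\,2^{j-n}+R^{-n}\|y\|.
\]
We take $n$ so large that this bound is at most $1/j$. Then $z=x+e_\alpha/j+w$ satisfies $B^nz=y+e_\beta/j$, and \eqref{eq-task} follows.

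If $T$ is weakly mixing, then \eqref{eq-T} can be solved for two pairs with a common, arbitrarily large $n$. We then treat two pairs at each stage, each choice of two pairs occurring infinitely often, and $B\oplus B$ is hypercyclic.
\end{proof}

De la Rosa and Read \cite{DR} constructed a hypercyclic Banach space operator that is not weakly mixing, and Bayart and Matheron \cite{BM07} found such operators on $\ell^p$ and $c_0$. We can now deduce that there are examples among the shifts on graphs.

\begin{corollary}\label{c-nwm}
There is a connected graph with finite degrees such that $B$ is hypercyclic on a real weighted space of each type, while $B$ is neither weakly mixing on any weighted space nor hypercyclic on any complex one.

In particular, each of the real spaces $\ell^p$, $1\leq p<\infty$, and $c_0$ carries a hypercyclic operator with non-negative matrix that is not weakly mixing.
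\end{corollary}

\begin{proof}
Apply Theorem \ref{t-model} to the operator of \cite{DR}, regarded as a real-linear operator. By Theorem \ref{t-main}(b) the type can be prescribed. Weak mixing passes to quasi-factors, so $B$ is never weakly mixing on a real space. The assertions for complex spaces follow from Subsection \ref{ss-spaces}. Finally, the isometry $f\mapsto f\mu$ turns $B$ into an operator with non-negative matrix on the unweighted space.
\end{proof}

\section{Existence of hypercyclic shifts - weights on the edges}\label{s-edge}

We now fix an unweighted space $X=\ell^p(V)$, $1\leq p<\infty$, or $X=c_0(V)$, over $\RR$ or $\CC$. A \textit{weighted backward shift} on $G$ is a bounded operator on $X$ of the form
\[
(B_\lambda f)(v)=\sum_{u\in\Chi(v)}\lambda_{vu}f(u),
\]
where $\lambda_{vu}\neq0$ for every edge $(v,u)$. In other words, $G$ prescribes exactly which entries of the matrix are non-zero.

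\begin{theorem}\label{t-edge}
Let $G$ be a graph. The following assertions are equivalent:
\begin{enumerate}[\rm (i)]
\item some weighted backward shift on $G$ is hypercyclic on $X$;
\item some weighted backward shift on $G$ with positive weights is mixing and chaotic on $X$;
\item every non-empty finite set $F\subset V$ satisfies
\[
|\Chi(F)|\geq|F|\quad\text{and}\quad\Chi(F)\not\subset F.
\]
\end{enumerate}
\end{theorem}

The proof uses the structural controllability theorem of Lin \cite{Lin}, in the form for several inputs due to Shields and Pearson \cite{SP} and Glover and Silverman \cite{GS}. Let $W$ and $J$ be disjoint finite sets. A pair of real matrices $A\in\RR^{W\times W}$, $C\in\RR^{W\times J}$ is \textit{controllable} if the columns of $C,AC,\ldots,A^{|W|-1}C$ span $\RR^W$. The recursion $x_{n+1}=Ax_n+Cc_n$ can then be steered from any state to any other in $|W|$ steps by a choice of the $c_n\in\RR^J$.

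\begin{theorem}[\cite{Lin}, \cite{SP}, \cite{GS}]\label{t-lin}
Let $E'\subset W\times(W\cup J)$. Suppose that there is an injection $\sigma:W\to W\cup J$ with $(v,\sigma(v))\in E'$ for all $v\in W$, and that from each $v\in W$ there is a walk to $J$ along edges of $E'$. Then there is a real $W\times(W\cup J)$ matrix $(A\ \ C)$, with all entries outside $E'$ equal to zero, such that $(A,C)$ is controllable.
\end{theorem}

Controllability is the non-vanishing of one of finitely many polynomials in the entries. So the controllable pairs are then dense in $\RR^{E'}$.

The next lemma cuts a graph into finite pieces to which this theorem applies.

\begin{lemma}\label{l-rays}
Suppose that $G$ satisfies condition {\rm (iii)} of Theorem \ref{t-edge}. Then there is a family $\mathcal P$ of pairwise disjoint rays such that every $F$ is contained in a finite set $W$ with the following properties.

{\rm (a)} $W$ meets each ray of $\mathcal P$ in a (possibly empty) initial segment.

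{\rm (b)} Let $J$ consist of the first vertex outside $W$ of each ray of $\mathcal P$ that meets $W$. Then $E'=E\cap(W\times(W\cup J))$ satisfies the hypotheses of Theorem \ref{t-lin}.
\end{lemma}

\begin{proof}
The sets $\Chi(v)$ are finite and $|\Chi(F)|\geq|F|$ for all $F$. By the marriage theorem for infinite families of finite sets \cite{Hall}, there is an injection $\sigma:V\to V$ with $v\to\sigma(v)$ for all $v$. Its orbits partition $V$. Each orbit is either finite, and will then be called a \textit{cycle}, or is ordered by $\sigma$ like $\NN$ or $\ZZ$.

In each infinite orbit we choose one ray $v\to\sigma(v)\to\cdots$. By a \textit{chain} we mean an infinite sequence of distinct cycles with an edge from each cycle to the next. Fix a maximal family of chains no two of which share a cycle. In each of these chains we choose a ray that visits its cycles in order: inside a cycle it follows $\sigma$ until it reaches an edge to the next cycle. Let $\mathcal P$ consist of all the chosen rays.

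From every vertex $v$ there is a walk to a ray of $\mathcal P$. This is clear if a descendant of $v$ lies in an infinite orbit. Otherwise the set $D$ of descendants of $v$ is a union of cycles. Since $\Chi(D)\subset D$, it is infinite by (iii). Only finitely many edges leave each cycle, so K\"onig's lemma yields a chain in $D$. By maximality, this chain shares a cycle with a chain of our family, and that cycle meets a ray of $\mathcal P$.

Given $F$, we first enlarge it so that it contains, with each of its vertices, a walk from that vertex to a ray of $\mathcal P$. Let $W$ be the union of the following sets:
\begin{itemize}
\item the cycles that meet $F$;
\item for each chain of our family that meets $F$, all its cycles up to the last one that meets $F$;
\item for each infinite orbit that meets $F$, the smallest interval of the orbit that contains its points in $F$ and the initial vertex of its ray.
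\end{itemize}
Then $W$ is finite, (a) holds, and $\sigma(W)\subset W\cup J$. From any vertex of $W$ we can follow $\sigma$ inside $W$ until we reach $F$ or a ray of $\mathcal P$. From $F$ we can walk inside $F$ to such a ray, and along the ray we arrive in $J$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-edge}]
It suffices to prove (i) $\Rightarrow$ (iii) and (iii) $\Rightarrow$ (ii).

(i) $\Rightarrow$ (iii). The restriction of $B_\lambda f$ to $F$ is a linear function of the restriction of $f$ to $\Chi(F)$. If $|\Chi(F)|<|F|$, then $B_\lambda$ does not have dense range. If $\Chi(F)\subset F$, then $B_\lambda$ has a quasi-factor on the finite-dimensional space $\KK^F$. Either way, $B_\lambda$ is not hypercyclic.

(iii) $\Rightarrow$ (ii). We put the weight $2$ on the rays of Lemma \ref{l-rays}, and we show that a generic small perturbation on all the edges does the job.

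For a vertex $w$ on a ray of $\mathcal P$, let $w^+$ be its successor on that ray. Define $(T_0f)(w)=2f(w^+)$ for these $w$, and let $T_0f$ vanish elsewhere. Choose $\eps_e>0$, $e\in E$, with $\sum_e\eps_e\leq\frac14$. For $t$ in the compact metrizable space $\Lambda=\prod_{e\in E}[0,\eps_e]$, let $K_t$ be the operator with matrix $(t_{vu})$, and put $T_t=T_0+K_t$. Then $\|K_t\|\leq\frac14$, and $t\mapsto K_t$ is norm continuous.

On $\mathcal X=\ell^1(\ZZ,X)$ let $(U\xi)_n=\xi_{n+1}$. Operators on $X$ act coordinatewise on $\mathcal X$ and commute with $U$. The kernel of $L_t=U-T_t$ consists of the summable two-sided orbits of $T_t$.

We first show that $L_t$ has a right inverse of norm at most $4$. This is the familiar shadowing argument for operators with a hyperbolic-like splitting, see \cite{BCDMP}. Let $P$ be the coordinate projection onto the union of the rays. Define $(Rf)(w^+)=f(w)/2$, with $Rf$ vanishing at all other vertices. Then $\|R\|\leq\frac12$, $T_0R=P$, $T_0P=T_0$ and $PR=R$. It follows that
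\[
Q=U^{-1}(I-P)-\sum_{k\geq0}U^kR^{k+1}
\]
satisfies $L_0Q=I$ and $\|Q\|\leq2$. Hence $Q_t=Q(I-K_tQ)^{-1}$ satisfies $L_tQ_t=I$ and $\|Q_t\|\leq4$.

Next, for $v\in V$ and $k\geq1$, consider the open set
\[
O_{v,k}=\{t\in\Lambda:\text{there is }\xi\in\mathcal X\text{ with }\xi_0=e_v\text{ and }\|L_t\xi\|<1/k\}.
\]
We claim that it is dense. Take a non-empty basic open set $O\subset\Lambda$, which constrains finitely many edges. Apply Lemma \ref{l-rays} to a finite set that contains $v$ and the endpoints of these edges, obtaining $W$, $J$ and $E'$. The ray edges that start in $W$ belong to $E'$. By Theorem \ref{t-lin} and the remark after it, there is some $t\in O$ that vanishes outside $E'$ and for which the $W\times W$ block $A$ and the $W\times J$ block $C$ of $T_t$ form a controllable pair.

Steering from $0$ to $e_v$ and back to $0$, we find $x_n\in\RR^W$ and $c_n\in\RR^J$, $n\in\ZZ$, all but finitely many of them zero, such that
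\[
x_0=e_v\quad\text{and}\quad x_{n+1}=Ax_n+Cc_n,\quad n\in\ZZ.
\]
Let $\xi_n=x_n$ on $W$. If $w\in J$ and $w=w_0\to w_1\to\cdots$ is the rest of its ray, let
\[
\xi_n(w_i)=2^{-i}c_{n+i}(w),\quad i\geq0.
\]
Let $\xi_n$ vanish elsewhere. Then $\xi\in\mathcal X$, and $T_t\xi_n=\xi_{n+1}$ for all $n$: on $W$ this is the recursion, and outside $W$ the operator $T_t$ has the same rows as $T_0$.

The sequence $y=\xi_0-e_v$ is finitely supported on the vertices $w_i$, and it remains to remove it. Choose $N$ such that $y(w_i)=0$ for all $w\in J$ and $i\geq N$. We modify the controls so that $y=0$, at the price of returning to $0$ by a different route. For this, note that the error which $y$ causes is confined to the single step from time $-1$ to time $0$ if we drop the controls $c_n$, $n\geq0$, from the past. Precisely, let $\xi^-$ be constructed as above from the controls $c_n$, $n<0$, alone, and put
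\[
\zeta_n=\xi^-_n\quad(n\leq0),\qquad\zeta_n=\xi_n\quad(n>0).
\]
Then $\zeta\in\mathcal X$, $\zeta_0=e_v$, and the only non-zero coordinate of $L_t\zeta$ is $\xi_1-T_te_v=T_ty$. So it is enough to make $y$ small.

To this end we postpone the return. The entries of $A$ that come from $T_0$ form a nilpotent matrix $A_0$, the restriction of $T_0$ to the sequences supported in $W$. If the spectral radius of $A$ is less than $2$, we may take $c_n=0$ for $0\leq n<M$ and then steer $A^Me_v$ to $0$ in $|W|$ steps; this gives $\|y\|=O(2^{-M}\|A^Me_v\|)\to0$ as $M\to\infty$. We secure this bound on the spectral radius once and for all through the choice of the numbers $\eps_e$. Let $d(u)$ be the position of $u$ on its ray, counted from $0$, and let $d(u)=0$ if $u$ lies on no ray of $\mathcal P$. We require from the outset that
\[
\sum_{(u,u')\in E}\eps_{uu'}\,2^{d(u)}\leq\tfrac14,
\]
which includes our earlier requirement. For the norm $\max_{u\in W}2^{d(u)}|x(u)|$ on $\RR^W$, the matrix $A_0$ has norm at most $1$ and $A-A_0$ has norm at most $\frac14$. Hence the spectral radius of $A$ is at most $\frac54$. For large $M$ we thus have $\|L_t\zeta\|<1/k$, so that $t\in O\cap O_{v,k}$. This proves the claim.

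The sets $\{t:t_e>0\}$ are also open and dense. By Baire's theorem there is some $t$, with all coordinates positive, that belongs to every $O_{v,k}$. Then $T_t$ is a weighted backward shift on $G$ with positive weights. If $\xi_0=e_v$ and $\|L_t\xi\|<1/k$, then $\xi-Q_tL_t\xi$ lies in $\ker L_t$, within distance $4/k$ of $\xi$. Hence the subspace
\[
X_0=\{\xi_0:\xi\in\ker L_t\}
\]
is dense in $X$. For $\xi\in\ker L_t$ we have $T_t^n\xi_0=\xi_n\to0$, $\xi_{-n}\to0$ and $T_t^n\xi_{-n}=\xi_0$. So $T_t$ is mixing by Proposition \ref{p-crit}. Finally, $\sum_{k\in\ZZ}\xi_{kn}$ is a fixed point of $T_t^n$ that tends to $\xi_0$ as $n\to\infty$. Thus $T_t$ is chaotic.
\end{proof}

The graph of Example \ref{ex-A} with $A=\NN_0$ is graded and satisfies the rank condition, which implies condition (iii). It therefore carries a mixing and chaotic shift with weights on the edges, although no choice of weights on the vertices makes $B$ hypercyclic.

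\section{Outlook}

The graph in Corollary \ref{c-nwm} has finite but unbounded degrees, and our construction needs large relations. It would be interesting to know whether bounded degrees force a more regular behaviour. In another direction, the proof of Theorem \ref{t-edge} relies on rays. A graph with infinite outdegrees can satisfy condition (iii) of that theorem without containing any ray; an example is the infinite star with edges in both directions and a loop at each vertex.

\begin{problem}
(a) Is there a graph of bounded indegree and outdegree that supports a hypercyclic shift over $\RR$ but not over $\CC$?

(b) Which directed graphs with infinite outdegrees carry a hypercyclic weighted backward shift on $\ell^p(V)$?
\end{problem}

\end{document}
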